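\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aQ}{\overline{\mathbb{Q}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemme}{Lemma}

\title{On the reducibility of geometric $p$-adic representations
of $G_{\Q}$ of conductor $1$ and weight $2$ or $4$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\emph{R\'esum\'e.} Voici une d\'emonstration courte du th\'eor\`eme de
Wintenberger sur les repr\'esentations de dimension $2$, de conducteur $1$ et de
poids $2$ ou $4$. Le th\'eor\`eme de Herbrand y remplace celui de Skinner et
Wiles.

\emph{Summary.} We give a short proof of Wintenberger's classification of the
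two-dimensional representations of conductor $1$ and weight $2$ or $4$. It uses
neither the theorem of Skinner and Wiles on residually reducible
representations nor the theorems of Fontaine and Abrashkin.

\section{Introduction and statement of the main result.}

Throughout, $p$ is a prime and $E$ is a finite extension of $\Q_p$, with ring
of integers $\OO$, uniformizer $\varpi$ and residue field $\F$. Number fields
$K$ are taken inside $\aQ\subset\mathbb{C}$, and $G_K=\Gal(\aQ/K)$. For each
prime $\ell$ we fix inertia and decomposition groups
$I_\ell\subset D_\ell\subset G_{\Q}$. The $p$-adic cyclotomic character is
$\chi$; it has Hodge--Tate weight $1$, and its reduction is $\omega$.

Let $\rho:G_{\Q}\to\GL_E(U)$ be a continuous representation. To be
\emph{geometric of conductor $1$} means to be unramified at all primes
$\ell\neq p$ and crystalline at $p$. We say that $\rho$ is \emph{of type $k$} if
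moreover $\dim_E U=2$ and the Hodge--Tate weights are $(0,k-1)$. We say that
$\rho$ is \emph{residually reducible} if $T\otimes_{\OO}\overline{\F}$ is
reducible for a stable lattice $T\subset U$, and \emph{residually irreducible}
otherwise. By the Brauer--Nesbitt theorem the choice of $T$ does not matter.

Since $\mathrm{SL}_2(\Z)$ has no cusp forms of weight $2$ or $4$, the conjecture
of Fontaine and Mazur (\cite{FM}) requires the representations of type $2$ or
$4$ to be reducible. They need not be split. The extensions of $\Q_p$ by
$\Q_p(m)$ of conductor $1$ form a vector space $H^1_f(\Q,\Q_p(m))$. For $m=1$
this is $\Z^\times\otimes\Q_p=0$, by Kummer theory. For $m=3$ it is a line, by
work of Soul\'e (see lemma 4.3.1 of \cite{BN}); its non-zero elements define a
single representation up to isomorphism, denoted $U_{p,3}$. The following
theorem is due to Wintenberger (\cite{W}).

\begin{theo}\label{main}
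Let $\rho:G_{\Q}\to\GL_E(U)$ be a $p$-adic representation of type $k$.

- If $k=2$, then $U\simeq E\oplus E(1)$.

- If $k=4$ and $p\geq 7$, then $U\simeq E\oplus E(3)$ or
$U\simeq E\otimes_{\Q_p}U_{p,3}$.
\end{theo}

\emph{Remark.} Our proof also gives the case $k=4$ for $p=3$ and $p=5$
(section \ref{small}).

\medskip

The earlier proofs start from Taylor's potential modularity theorem and change
the prime. Wintenberger reworks Taylor's proof to control the ramification of
the auxiliary field, glues the projective representations that come from
different fields, and lifts the result to a $7$-adic representation. He
concludes with the theorems of Fontaine and Abrashkin
(\cite{F85}, \cite{F93}, \cite{A}). Dieulefait (\cite{D}) independently treated
$k=2$ and $p$ odd. He builds a compatible system by Brauer induction; its
$3$-adic member is residually reducible by a theorem of Serre, hence modular by
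Skinner and Wiles (\cite{SW}). With the help of \cite{BLZ} this argument reaches
other small weights (\cite{KW}), and it still serves for the base cases in the
simplified proof of Serre's conjecture by Dieulefait and Pacetti (\cite{DP}).
Both routes also need \cite{SW} at the prime $p$, since that is how Taylor's
theorem is obtained for residually reducible $\rho$. So does the deduction of
Theorem \ref{main} from Serre's conjecture and modularity lifting.

The point of this note is that the residually reducible case needs no
automorphic forms at all. One takes the lattice generated by an eigenvector of
$I_p$ and applies Herbrand's theorem (\ref{red}). This one argument replaces
\cite{SW} both at $p$ and at $3$, works for $p=2$, and shows which of the two
characters is the subrepresentation. In the residually irreducible case we pass
to the prime $3$ with a single auxiliary field, by restricting a $2$-cocycle to
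Sylow subgroups (\ref{three}). This needs no refinement of Taylor's theorem and
no virtual representations.

Like the earlier proofs, ours rests on Taylor's theorem, but only in the
residually irreducible case, and on the standard properties of the Galois
representations of Hilbert modular forms (\ref{taylor}). We also quote a local
computation (\ref{local}) and the theorems of Herbrand, Tate and Serre
(\ref{red}). No statement proved in \cite{W} is used.

The individual devices are known; what we contribute is their combination. The
argument of \ref{red} is a variant of Ribet's construction of unramified
extensions (\cite{R}). The idea of moving to $3$ and using Serre's theorem is in
\cite{D} and in section 4 of \cite{W}. Lemma \ref{sylow} is classical Clifford
theory (chapter 11 of \cite{I}), and obstruction classes are used to descend
Galois representations in \cite{W} and in section 2 of \cite{K}. Reading local
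behaviour over a decomposition field comes from \cite{T06}, \cite{D} and
\cite{KW}. The final twist by a Dirichlet character is Tate's (section 6 of
\cite{Se77}), and a quadratic version of it appears in \cite{W}.

\section{Proof of Theorem \ref{main}.}

\subsection{Crystalline representations of dimension $1$ and $2$.}

\subsubsection{Characters.}\label{char}

A crystalline character of $D_p$ of weight $i$ agrees with $\chi^i$ on $I_p$. By
Minkowski's theorem, a character of $G_{\Q}$ unramified outside $p$, with values
in $E^\times$ or $\F^\times$, is determined by its restriction to $I_p$. So the
characters of conductor $1$ are the $\chi^i$. In particular, a representation of
type $k$ has determinant $\chi^{k-1}$, and is odd if $k$ is even.

\subsubsection{An eigenvector for inertia.}\label{local}

We use the following result of Berger, Li and Zhu (cor.\ 4.1.3 and prop.\ 4.1.4
of \cite{BLZ}), which holds for every prime $p$. \emph{If $2\leq k\leq p+1$, an
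absolutely irreducible two-dimensional crystalline representation of $D_p$ of
weights $(0,k-1)$ is residually irreducible.} More precisely, its reduction is
an unramified twist of $\mathrm{ind}(\omega_2^{k-1})$, where $\omega_2$ is a
fundamental character of level $2$.

\begin{lemme}\label{vector}
Let $U$ be of type $k$ and residually reducible, with $2\leq k\leq p+1$. After a
finite extension of $E$, there is a non-zero $e\in U$ with
$\sigma e=\chi^{k-1}(\sigma)e$ for all $\sigma\in I_p$.
\end{lemme}

\emph{Proof.} By the result just quoted, after extending $E$ there is a line in
$U$ stable under $D_p$. If its weight is $k-1$, we are done. Otherwise
$U|_{D_p}$ is an extension whose class lies in $H^1_f(\Q_p,V)$, where
$V=E(\mu\chi^{1-k})$ with $\mu$ unramified. By cor.\ 3.8.4 of \cite{BK},
$$\dim H^1_f(\Q_p,V)=\dim V^{D_p}+\dim D_{\mathrm{dR}}(V)/\mathrm{Fil}^0,$$
and both terms vanish because $1-k<0$. So the extension splits, and there is
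again a stable line of weight $k-1$. $\Box$

\subsection{The case of residually reducible representations.}\label{red}

\begin{prop}\label{propred}
Let $k\in\{2,4\}$ with $k\leq p+1$. If $U$ is of type $k$ and residually
reducible, there is an exact sequence of representations of $G_{\Q}$
$$0\to E(k-1)\to U\to E\to 0.$$
\end{prop}

We begin with a lemma. Put $M=\Q(\mu_p)$ and let $C$ be its narrow class group
(the usual class group if $p\neq2$). It is trivial for $p\leq5$. Herbrand's
theorem (th.\ 6.17 of \cite{Wa}) states: \emph{if $k$ is even, $2\leq k\leq p-3$,
and the $\omega^{1-k}$-eigenspace of $C/pC$ is non-zero, then $p$ divides the
numerator of the Bernoulli number $B_k$.} As $B_2=1/6$ and $B_4=-1/30$, this
eigenspace is zero for $k\in\{2,4\}$ and every $p$.

\begin{lemme}\label{herbrand}
Let $k\in\{2,4\}$, and let
$$\begin{pmatrix}1&b\\0&\omega^{k-1}\end{pmatrix}:G_{\Q}\to\GL_2(\F)$$
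be a continuous representation unramified outside $p$. If $b$ vanishes on $I_p$,
then $b=0$.
\end{lemme}

\emph{Proof of the lemma.} The restriction of $b$ to $G_M$ is a homomorphism to
$\F$, and
$$b(\tau\sigma\tau^{-1})=\omega^{1-k}(\tau)\,b(\sigma)
\qquad(\tau\in G_{\Q},\ \sigma\in G_M).$$
It kills $I_\ell\cap G_M$ for every prime $\ell$, hence also the conjugates of
these groups. By class field theory it factors through $C/pC$, and by the
formula it factors through the $\omega^{1-k}$-eigenspace, which is zero. So both
$G_M$ and $I_p$ act by diagonal matrices. They generate $G_{\Q}$, because $M$ is
totally ramified at $p$. $\Box$

\medskip

\emph{Proof of the proposition.} Since the determinant is $\chi^{k-1}$, it
suffices to show that $\mathrm{Hom}_{G_{\Q}}(E(k-1),U)\neq0$, and for this we may
extend $E$. So we may assume that the reductions of $U$ are reducible over $\F$,
and that we have a vector $e$ as in Lemma \ref{vector}. If the line $Ee$ is
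stable under $G_{\Q}$, it is isomorphic to $E(k-1)$ by \ref{char}, and we are
done.

Suppose that it is not stable. Then
$$T=\sum_{\sigma\in G_{\Q}}\OO\,\sigma e$$
spans $U$, and it is bounded because $G_{\Q}$ is compact. So it is a stable
lattice. By construction, the plane $W=T/\varpi T$ is generated as an
$\F[G_{\Q}]$-module by the image $\bar e$ of $e$. Hence \emph{$\bar e$ lies in no
stable line of $W$.}

Now $W$ has a stable line $W_0$, and therefore $W=W_0\oplus\F\bar e$. The group
$I_p$ acts on $\bar e$ by $\omega^{k-1}$. By \ref{char}, $G_{\Q}$ acts on $W/W_0$
by $\omega^{k-1}$, and so it acts trivially on $W_0$. In a basis adapted to
$W_0\oplus\F\bar e$ the hypotheses of Lemma \ref{herbrand} are satisfied. Thus
$\F\bar e$ is stable, a contradiction. $\Box$

\medskip

For $p=2$ and $p=3$ residual reducibility is automatic, by a discriminant bound
of Tate (\cite{Tate}, $p=2$) and Serre (p.~710 of \cite{Se}, $p=3$): \emph{for
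$p\leq3$, every continuous odd representation
$G_{\Q}\to\GL_2(\overline{\F}_p)$ unramified outside $p$ is reducible.} (For
$p=2$, oddness is no condition.) Hence:

\begin{cor}\label{cor23}
If $(p,k)$ is $(2,2)$, $(3,2)$ or $(3,4)$, every $p$-adic representation of type
$k$ is an extension of $E$ by $E(k-1)$.
\end{cor}

\subsection{Taylor's theorem.}\label{taylor}

\subsubsection{Hilbert modular forms.}

Let $K$ be a totally real field and $k\geq2$. By a \emph{form of weight $k$ over
$K$} we mean the cuspidal automorphic representation $\pi$ of
$\GL_2(\mathbb{A}_K)$ generated by a Hilbert newform of parallel weight $k$.
Given a prime $q$ and an embedding $\iota_q:\aQ\to\aQ_q$, there is a continuous
representation $\rho_{\pi,q}:G_K\to\GL_2(\aQ_q)$, defined over a finite extension
of $\Q_q$, with the following properties.

\begin{itemize}
\item[(a)] At a finite place $v\nmid q$, it is unramified if and only if $\pi_v$
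is. In that case the characteristic polynomial of $\mathrm{Frob}_v$ is the image
under $\iota_q$ of the Hecke polynomial of $\pi$ at $v$, which lies in $\aQ[X]$
and does not depend on $q$ (\cite{C}, \cite{T89}).

\item[(b)] At a place $v\mid q$ where $\pi_v$ is unramified, it is crystalline
of weights $(0,k-1)$ (th.\ 1 of \cite{Sk}). We need this only for $K_v=\Q_3$.

\item[(c)] It is irreducible (an argument of Ribet; prop.\ 3.1 of \cite{T95}).
\end{itemize}

\subsubsection{Statement.}

We use the following part of th.\ 6.1 of \cite{T06}, which builds on \cite{T02}.

\begin{theo}[Taylor]\label{pot}
Let $p>3$ and $2\leq k\leq(p+1)/2$. Let $\rho$ be an odd, residually irreducible
$p$-adic representation of $G_{\Q}$ of dimension $2$, ramified at finitely many
primes and crystalline at $p$ of weights $(0,k-1)$. There are a totally real
finite Galois extension $F/\Q$, unramified at $p$, and an embedding $\iota_p$
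with the following property. For each subfield $K\subset F$ with $\Gal(F/K)$
solvable, there is a form $\pi_K$ of weight $k$ over $K$, unramified above $p$,
such that $\rho|_{G_K}\simeq\rho_{\pi_K,p}$ over $\aQ_p$.
\end{theo}

\emph{Remark.} The theorem is often quoted for $K=F$ only. The other fields
follow by cyclic descent (\cite{L}). Indeed, let $K\subset K'\subset F$ with
$K'/K$ cyclic of prime degree, and suppose that $\pi_{K'}$ exists. It is
invariant under $\Gal(K'/K)$ by strong multiplicity one, so it is the base change
of a form $\pi$ over $K$. The representations $\rho_{\pi,p}$ and $\rho|_{G_K}$
have the same irreducible restriction to $G_{K'}$, so they agree after twisting
$\pi$ by a character of $\Gal(K'/K)$. Finally $\pi$ is unramified above $p$,
because $\pi_{K'}$ and $K'/K$ are.

\subsection{Construction of a $3$-adic representation.}\label{three}

\begin{prop}\label{prop3}
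Let $p>3$, and let $k$ be even with $2\leq k\leq(p+1)/2$. If there is a
residually irreducible $p$-adic representation $\rho$ of type $k$, then there is
an absolutely irreducible $3$-adic representation of type $k$.
\end{prop}

We first prove a lemma on groups.

\begin{lemme}\label{sylow}
Let $N$ be an open normal subgroup of a profinite group $G$, and let
$r:N\to\GL_2(\aQ_3)$ be continuous and irreducible. If $r$ extends to the inverse
image of each solvable subgroup of $\Gamma=G/N$, then $r$ extends to $G$.
\end{lemme}

\emph{Proof of the lemma.} Let $g\in G$. Since $r$ extends to the group generated
by $N$ and $g$, there is an invertible matrix $A(g)$ with
$$r(gng^{-1})=A(g)\,r(n)\,A(g)^{-1}\qquad(n\in N).$$
By Schur's lemma it is unique up to a scalar. Choose it for one $g$ in each coset
of $N$, with $A(1)=1$, and put $A(ng)=r(n)A(g)$. Then
$$A(g)A(h)=c(g,h)\,A(gh),$$
where the scalar $c(g,h)$ depends only on the images of $g$ and $h$ in $\Gamma$.
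Thus $c$ is a $2$-cocycle of $\Gamma$ with values in $\aQ_3^\times$.

Let $H$ be a subgroup of $\Gamma$. By Schur's lemma again, the extensions of $r$
to the inverse image of $H$ are the maps $u^{-1}A$, where
$u:H\to\aQ_3^\times$ satisfies $c(g,h)=u(g)u(h)u(gh)^{-1}$. They are continuous
because $N$ is open. So $r$ extends over $H$ exactly when the class
$[c]\in H^2(\Gamma,\aQ_3^\times)$ restricts to zero on $H$. By hypothesis this
holds for every Sylow subgroup $H$. By corestriction, $[c]$ is killed by the
index of every Sylow subgroup. These indices have no common factor, so $[c]=0$.
$\Box$

\medskip

\emph{Proof of the proposition.} By \ref{char}, $\rho$ is odd. Take $F$ and the
$\pi_K$ as in Theorem \ref{pot}, fix an embedding $\iota_3$, and put
$r_K=\rho_{\pi_K,3}$. As $\rho$ is unramified outside $p$, property (a) shows that
$\pi_K$ is unramified outside $p$, hence at every finite place. By (a) and (b):
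\begin{quote}
$(*)$\quad $r_K$ is unramified at the finite places not above $3$, and is
crystalline of weights $(0,k-1)$ at the places above $3$.
\end{quote}

Let $w\nmid 3p$ be a finite place of $F$, of residue degree $d$ over the place $v$
of $K$. Since $\rho_{\pi_K,p}|_{G_F}\simeq\rho_{\pi_F,p}$, the roots of the Hecke
polynomial of $\pi_F$ at $w$ are the $d$-th powers of those of $\pi_K$ at $v$. By
(a) and Chebotarev's theorem, $r_K|_{G_F}$ and $r_F$ have the same character. As
$r_F$ is irreducible by (c), they are isomorphic. We conjugate each $r_K$ so that
$r_K|_{G_F}=r_F$. By Lemma \ref{sylow}, $r_F$ extends to a representation
$$R:G_{\Q}\to\GL_2(\aQ_3),$$
which is irreducible because $r_F$ is.

It remains to correct the ramification of $R$. For a prime $\ell$, let $K(\ell)$
be the fixed field of $G_FD_\ell$. The group $\Gal(F/K(\ell))$ is a finite
quotient of $D_\ell$, so it is solvable and $r_{K(\ell)}$ is defined. Both
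$r_{K(\ell)}$ and $R$ extend $r_F$. By Schur's lemma,
$$r_{K(\ell)}=\varepsilon_\ell\otimes R|_{G_{K(\ell)}}$$
for a character $\varepsilon_\ell$ of $\Gal(F/K(\ell))$. Apply the local
Kronecker--Weber theorem to the restriction of $\varepsilon_\ell$ to
$D_\ell\simeq\Gal(\aQ_\ell/\Q_\ell)$. It gives a character $\eta_\ell$ of finite
order of $\Gal(\Q(\mu_{\ell^\infty})/\Q)$ that agrees with $\varepsilon_\ell$ on
$I_\ell$. If $\ell$ is unramified in $F$, then $\eta_\ell=1$. So we may put
$$\rho_3=R\otimes\prod_\ell\eta_\ell .$$

For every $\ell$, the restrictions of $\rho_3$ and $r_{K(\ell)}$ to $D_\ell$ differ
by an unramified character. Since $D_\ell$ is also a decomposition group of
$G_{K(\ell)}$ at a place above $\ell$, $(*)$ shows that $\rho_3$ is unramified at
$\ell\neq3$ and crystalline of weights $(0,k-1)$ at $3$. It is defined over a
finite extension of $\Q_3$, because it agrees with $r_F$ on a subgroup of finite
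index. It is absolutely irreducible, being a twist of $R$. $\Box$

\subsection{End of the proof of Theorem \ref{main}.}\label{end}

Let $\rho$ be of type $k$, where $k=2$, or $k=4$ and $p\geq7$. We claim that $U$ is
an extension of $E$ by $E(k-1)$. For $p\leq3$ this is Corollary \ref{cor23}. For
$p>3$ we have $k\leq(p+1)/2$. If $\rho$ were residually irreducible, Proposition
\ref{prop3} would give an irreducible $3$-adic representation of type $k$, against
Corollary \ref{cor23}. So $\rho$ is residually reducible, and the claim is
Proposition \ref{propred}.

The class of this extension lies in
$$H^1_f(\Q,E(k-1))=E\otimes_{\Q_p}H^1_f(\Q,\Q_p(k-1)).$$
If it is zero, which is always so for $k=2$, then $U\simeq E\oplus E(k-1)$.
Otherwise $k=4$, and the class is a non-zero multiple of that of
$E\otimes_{\Q_p}U_{p,3}$. Then $U\simeq E\otimes_{\Q_p}U_{p,3}$. $\Box$

\section{Weight $4$ at the primes $3$ and $5$.}\label{small}

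Wintenberger suggests in \cite{W} that the hypothesis $p\geq7$ might be removed.
The argument above does this for odd $p$. It does not cover $(p,k)=(2,4)$, which
is outside the range of Lemma \ref{vector}.

\begin{prop}
The conclusion of Theorem \ref{main} for $k=4$ also holds when $p=3$ or $p=5$.
\end{prop}

\emph{Proof.} For $p=3$, combine Corollary \ref{cor23} with the last paragraph of
\ref{end}.

Let $p=5$ and $L=\Q(\sqrt5)$. Th.\ 6.1 of \cite{T06} gives the conclusion of
Theorem \ref{pot} for $k=p-1=4$ as well, provided that the reduction
$\overline\rho$ remains absolutely irreducible on $G_L$. So \ref{three} and
\ref{end} apply unchanged, once we check this condition for residually
irreducible $\rho$ of type $4$.

If it fails, $\overline\rho$ is induced from a character
$\psi:G_L\to\overline{\F}_5^\times$, unramified outside $\sqrt5$ and distinct from
its conjugate $\psi'$. The order of $\psi$ is prime to $5$. So, on the local units
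at $\sqrt5$, it factors through the multiplicative group of the residue field
$\F_5$, on which $\Gal(L/\Q)$ acts trivially. Hence $\psi/\psi'$ is unramified at
every finite place. As $L$ has narrow class number $1$, we get $\psi=\psi'$, a
contradiction. $\Box$

\end{document}
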